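# $\ell_2/\ell_2$-foreach sparse recovery at every level of risk

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider "foreach" sparse recovery with failure probability $p$. A random $m\times N$ matrix $\Phi$ and a decoder $A$ must satisfy, for each fixed $x\in\mathbb R^N$ and with probability at least $1-p$,
$$\|x-A(\Phi x)\|_2\le(1+\varepsilon)\|x-x_k\|_2,$$
where $x_k$ keeps the $k$ largest entries of $x$. Gilbert, Ngo, Porat, Rudra and Strauss proved that $\Omega(k\log(N/k)+\log(1/p))$ measurements are necessary, and asked how closely sublinear time decoders can approach this bound. We give two answers, each valid for all $k$ and $p$.

1. We achieve $m=O\big(\varepsilon^{-1}(k\log(N/k)+\log(1/p)\log\log k)\big)$ with worst-case decoding time $\sqrt k\,m^{1+\alpha}\operatorname{polylog}N$, for any constant $\alpha>0$.
2. For fixed $\varepsilon$, we match the lower bound up to a constant factor with *expected* decoding time $km\operatorname{polylog}N$.

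In particular, $O(k\log(N/k))$ measurements give $p=(N/k)^{-k/\log\log k}$ in time about $k^{3/2+\alpha}$. The best earlier guarantee we know of with this many measurements, due to Li, Nakos and Woodruff, has $p=(N/k)^{-k/\log k}$, takes time about $k^2$, and requires $k=N^{\Omega(1)}$.

## 1 Introduction

Sparse recovery replaces a long vector $x\in\mathbb R^N$ by a few nonadaptive linear measurements $\Phi x$, from which a decoder reconstructs the significant part of $x$. We study the $\ell_2/\ell_2$ guarantee displayed above. The parameters of interest are the number of measurements, the decoding time, the accuracy $\varepsilon$ and the failure probability $p$.

For constant $p$, Gilbert, Li, Porat and Strauss [GLPS12] use $O(\varepsilon^{-1}k\log(N/k))$ measurements and nearly as little time. Price and Woodruff [PW] give a matching lower bound. Nakos and Song [NS] and Fischer and Nakos [FN] give faster decoders, and Larsen, Nelson, Nguyen and Thorup [LNNT] reach $p=1/\operatorname{poly}(N)$ with $O(\varepsilon^{-1}k\log N)$ measurements.

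Gilbert, Ngo, Porat, Rudra and Strauss [GNPRS] began the study of much smaller $p$. They proved
$$m=\Omega\big(k\log(N/k)+\log(1/p)\big)\qquad\text{for }p\ge2^{-\Theta(N)}.\tag{1}$$
This bound is attained with $\operatorname{poly}(N)$ decoding time [CDD]. The sublinear time schemes of [GNPRS] lose a factor $\log^{13+\alpha}k$ in $\log(1/p)$, and need extra measurements when $k=N^{o(1)}$. Li, Nakos and Woodruff [LNW] reduced the loss to $\log k$ for $k=N^{\Omega(1)}$. Cheraghchi and Nakos [CN] later improved the weak identification step of such schemes.

Our contributions are the following.

1. We reduce the loss to $\log\log k$, for every $k$, with worst-case decoding time subquadratic in $k$ (Theorem 3.1).
2. For fixed $\varepsilon$, we remove the loss when $p\le N^{-k^{1+\alpha}}$ (Theorem 3.2).
3. For fixed $\varepsilon$, we remove the loss for every $p$ if decoding time is measured in expectation (Theorem 3.3).

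**Upper Bound Results.** Table 1 compares these results with earlier ones.

| Reference | $k$ | $m$ | $p$ | Decoding time |
|---|---|---|---|---|
| [GNPRS] | $N^{\Omega(1)}$ | $k\log(N/k)$ | $(N/k)^{-k/\log^{13+\alpha}k}$ | $k^2$ (see below) |
| [GNPRS] | any | $k\log(N/k)\log_k^\alpha N$ | $(N/k)^{-k/\log^{13+\alpha}k}$ | $\operatorname{poly}(k)$ |
| [LNW] | any | $k\log(N/k)$ | $e^{-\sqrt k/\log^3k}$ | $k^{1+\alpha}$ |
| [LNW] | any | $k\log(N/k)$ | $e^{-k/\log^3k}$ | $k^2$ |
| [LNW] | $N^{\Omega(1)}$ | $k\log(N/k)$ | $(N/k)^{-k/\log k}$ | $k^2$ |
| Theorem 3.1 | $\le N^{1-\alpha}$ | $k\log(N/k)$ | $N^{-\sqrt k}$ | $k^{1+\alpha}$ |
| Theorem 3.1 | any | $k\log(N/k)$ | $(N/k)^{-k/\log\log k}$ | $k^{3/2+\alpha}$ |
| Theorem 3.2 | any | $\log(1/p)$ | $\le N^{-k^{1+\alpha}}$ | $m^{3/2+\alpha}$ |
| Theorem 3.3 | any | $k\log(N/k)+\log(1/p)$ | any | $km$, expected |

*Table 1. Results for fixed $\varepsilon$. Constant factors, and $\operatorname{polylog}N$ factors in the time, are omitted.*

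The time in the first row is stated as $k^{1+\alpha}$ in [GNPRS]. Li et al. observe that this omits the cost of updating the measurements, and we list their corrected figure. The measurement bounds depend on $\varepsilon$ as $\varepsilon^{-11}$ in [GNPRS], and as $\varepsilon^{-1}$ in Theorem 3.1 and (up to a logarithm) in [LNW].

Our results have three limitations.

- With worst-case time, a gap of at most $\log\log k$ from (1) remains when $k\log(N/k)/\log\log k<\log(1/p)<k^{1+\alpha}\log N$.
- Like the optimal expanders in [GNPRS], some of our ingredients are shown to exist by the probabilistic method.
- We do not match the $k\operatorname{polylog}N$ space bound stated in [GNPRS]. In Theorems 3.1 and 3.2 the space, including the description of $\Phi$, is bounded by the decoding time. Theorem 3.3 assumes random access to $\Phi$.

**Upper Bound Techniques.** As in [GLPS12, PS, GNPRS], we apply a sequence of weak systems, each of which reduces the number of large coordinates in the residual. Every stage must fail with probability at most $p$, and spends $\Theta(\log(1/p))$ measurements to do so. Halving the sparsity at each stage therefore loses a factor $\log k$.

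Our weak system instead divides the sparsity by a power of the total reduction so far, so $O(\log\log k)$ stages suffice. (Accelerating schedules appear in adaptive recovery [IPW].) To make this work at very low risk, we condition the matrix on a "forall" property that controls collisions and the larger tail entries. Randomness is needed only for the remaining flat tail. We also keep the residual flat from stage to stage, which lets columns have about $\sqrt k$ nonzeros instead of $k$. Finally, we bound the whole tail distribution of each stage's error, so that the stages can share one error budget.

For identification we link pieces of an index along an expander, an idea from [GLPS17, LNNT], and we use the clustering theorem of [LNNT]. What we add is a small table of hash values that behaves like fully random hashing in upper tail bounds (Lemma A.1).

For Theorem 3.3 we run a fast decoder, test its answer, and call a slow decoder only if the test rejects. The test combines subsampled tail estimation, as in [NS], with a cosine estimator, as in [KNW].

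## 2 Preliminaries

Fix $0<\alpha\le1$. The letters $C,c$ denote positive constants that depend at most on $\alpha$ and may change between occurrences. The notation $\tilde O$ hides $\operatorname{polylog}N$ factors, and $\log\log k$ is taken to be at least $1$. Real arithmetic and elementary functions have unit cost.

If a claimed measurement bound exceeds $cN$, the identity matrix proves the claim. We therefore assume that it does not; in particular, $N$ is large.

The function $v\ln(eN/v)$ is increasing and concave on $(0,N]$. For $v\ge s$, the set $[N]$ has at most $e^{v\ln(eN/s)}$ subsets of size at most $v$.

**Sparse Recovery Basics.** "Largest" always refers to magnitude. We write $x_j^*$ for the $j$th largest magnitude in $x$, $x_S$ for the restriction of $x$ to $S$, and $\bar S=[N]\setminus S$. The vector $x_{-j}$ is $x$ with its $j$ largest entries zeroed. Put
$$\tau=\|x_{-k}\|_2,\qquad \|x\|_{[k]}=\Big(\sum_{j\le k}(x_j^*)^2\Big)^{1/2}.$$
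A *$(k,1+\varepsilon)$-top level system with failure probability $p$* is a random matrix and a decoder whose output $\hat x$ satisfies $\|x-\hat x\|_2\le(1+\varepsilon)\tau$ with probability at least $1-p$, for each fixed $x$. Throughout, $0<\varepsilon\le1$ and $0<p\le1/2$.

**Theorem 2.1** ([CDD]; see [GNPRS, Theorem G.1]). *There is a scheme with $O(k\log(eN/k)+\log(1/p))$ measurements and $\operatorname{poly}(N)$ decoding time that, for each $x$, achieves $\|x-\hat x\|_2\le C\tau$ with probability at least $1-p$.*

The next lemma is a variant of the thresholding argument in [PW].

**Lemma 2.2.** *If $S$ indexes the $2k$ largest entries of $\tilde x$, then $\|x-\tilde x_S\|_2^2\le\tau^2+10\|x-\tilde x\|_{[k]}^2$.*

*Proof.* Let $e=\tilde x-x$, and let $I$ index the $k$ largest entries of $x$. Since $|S\setminus I|\ge2|I\setminus S|$, we can assign disjoint pairs of indices in $S\setminus I$ to the indices in $I\setminus S$. If $j$ is assigned to $i$, then $|x_i|\le|x_j|+|e_i|+|e_j|$, so $x_i^2\le2x_j^2+4e_i^2+4e_j^2$. Averaging over the two choices of $j$ and summing over $i$ gives
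$$\|x-\tilde x_S\|_2^2=\tau^2+\|e_S\|_2^2+\|x_{I\setminus S}\|_2^2-\|x_{S\setminus I}\|_2^2\le\tau^2+3\|e_S\|_2^2+4\|e_I\|_2^2.\qquad\square$$

**Coding Basics.** There is an absolute constant $0<\gamma<1$ such that, for all large $b$, some binary code of length $b$ encodes $\lfloor\gamma b\rfloor$ bits and corrects $\gamma b$ errors, with encoding and decoding in time $\operatorname{poly}(b)$ [Jus].

**Expander Basics.** For every $\lambda>0$ there are $\Delta$ and $R_0$ such that, for all $R\ge R_0$, some simple $\Delta$-regular graph on $R$ vertices has all nontrivial eigenvalues in $[-\lambda\Delta,\lambda\Delta]$ [Fri].

Write $\operatorname{vol}$ for the sum of degrees. A vertex set $X$ is a *$\zeta$-spectral cluster* if at most $\zeta\operatorname{vol}(X)$ edges leave it and every partition $X=X_1\cup X_2$ satisfies
$$|E(X_1,X_2)|\ge\frac{\operatorname{vol}(X_1)\operatorname{vol}(X_2)}{\operatorname{vol}(X)}-\zeta\operatorname{vol}(X).$$

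**Theorem 2.3** ([LNNT, Theorem 1]). *Given $\zeta\le1/2000000$ and a graph, one can find in polynomial time disjoint vertex sets such that, for every $\zeta$-spectral cluster $X$, one of these sets $V$ has $\operatorname{vol}(X\setminus V)\le3\zeta\operatorname{vol}(X)$ and $\operatorname{vol}(V\setminus X)\le2250000\,\zeta\operatorname{vol}(X)$.*

## 3 Sublinear Decoding

Our main result is the following.

**Theorem 3.1.** *Let $1\le k\le N$ and*
$$m=\varepsilon^{-1}\big(k\ln(eN/k)+\ln(1/p)\log\log k\big).$$
*There is a $(k,1+\varepsilon)$-top level system with failure probability $p$, $O(m)$ measurements and $2k$-sparse output. Its worst-case decoding time and its space are $\tilde O(\sqrt k\,m^{1+\alpha})$. If $k\le N^{1-\alpha}$, the factor $\sqrt k$ can be replaced by $1+\ln(1/p)/\sqrt k$.*

The next two results match (1). In them, the $O(\cdot)$ notation also hides dependence on $\varepsilon$.

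**Theorem 3.2.** *If $m=\ln(1/p)\ge k^{1+\alpha}\ln N$, there is a $(k,1+\varepsilon)$-top level system with failure probability $p$, $O(m)$ measurements, and worst-case decoding time and space $\tilde O(m^{3/2+\alpha})$.*

**Theorem 3.3.** *Let $m=k\ln(eN/k)+\ln(1/p)$. There is a $(k,1+\varepsilon)$-top level system with failure probability $p$ and $O(m)$ measurements. Given random access to the matrix, its expected decoding time on every $x$ is $\tilde O(km)$.*

### 3.1 Proof of Main Results

Let $1\le K\le k$ and $a=\sqrt{\varepsilon/k}$. We measure progress by
$$\|z\|_\star=\max\Big\{\|z\|_2,\ \frac{\|z\|_{[k]}}{\sqrt\varepsilon},\ \frac1{Ka}\sum_{j\le K}z_j^*\Big\},\qquad\psi_s(r)=\|r_{-2(s-1)}\|_\star.$$
Note that $\psi_1(r)=\|r\|_\star$, and that $\psi_s(r)\le\|r_{\bar B}\|_\star$ whenever $|B|\le2(s-1)$.

The following two lemmas are proved in Sections 3.4 and 3.5.

**Lemma 3.4** (Initial system). *Let $s$ be an integer with $c_0K\le s\le K$, where $c_0>0$ depends only on $\alpha$. From $O(\varepsilon^{-1}k\ln(eN/K))$ measurements one can compute, in time and space $\tilde O((k/\varepsilon)^{1+\alpha})$, an $O(k/\varepsilon)$-sparse $\hat x$ such that $\psi_s(x-\hat x)\le C\tau$ with probability at least $1-(eN/K)^{-K}$.*

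**Lemma 3.5** (Weak system). *Let $s\ge2$ and $\rho\ge4$ be integers with $s\rho^{32}\le K$. Let $u=\lceil s/\rho\rceil$ and $G>0$. There is a random matrix with*
$$M=O\big(\varepsilon^{-1}(\rho^{-2}k\ln(eN/s)+G)\big)$$
*rows and a decoder returning an $s\rho^2$-sparse $\hat r$ such that, for every $r$ and every $0\le h\le\min\{G,K\ln(eN/K)\}$,*
$$\psi_u(r-\hat r)\le(1+C/\rho+Ch/G)\,\psi_s(r)\tag{2}$$
*holds with probability at least $1-e^{-\rho-h}$.*

*For some $D=\tilde O(\rho^{13}+\rho^2K/\sqrt k)$, decoding takes time and space $\tilde O(M^{1+\alpha}+DM)$, and multiplying the matrix by a $v$-sparse vector takes time $\tilde O(D(v+M))$.*

We chain independent weak systems with common $K$ and $G$, and with $s_{j+1}=\lceil s_j/\rho_j\rceil$, until $s_J=1$. Stage $j$ is applied to the residual $r_j$, whose measurements are obtained by linearity, and sets $r_{j+1}=r_j-\hat r_j$.

**Lemma 3.6** (Sharing the error budget). *Let $\Sigma=\sum_j1/\rho_j$ and $0<G_0\le\min\{G,K\ln(eN/K)\}$. With probability at least $1-e^{\Sigma-G_0/2}$,*
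$$\|r_J\|_\star\le\exp(C\Sigma+CG_0/G)\,\psi_{s_0}(r_0).$$

*Proof.* Let $h_j$ be the least $h\in[0,G_0]$ for which (2) holds at stage $j$, or $G_0$ if there is none. Conditioned on the earlier stages, $r_j$ is fixed, so $\Pr[h_j>h]\le e^{-\rho_j-h}$ for all $h\ge0$. Integrating gives the conditional bound $\mathbb E\,e^{h_j/2}\le1+e^{-\rho_j}\le e^{1/\rho_j}$.

By Markov's inequality, $\Pr[\sum_jh_j\ge G_0]\le e^{\Sigma-G_0/2}$. Outside this event each $h_j<G_0$, so (2) holds at stage $j$ with $h=h_j$. Multiply these inequalities. $\square$

**Proof of Theorem 3.1.** Let $\ln(eN)\le G\le k\ln(eN/k)$. We first show how to compute, from $O(\varepsilon^{-1}(k\ln(eN/k)+G\log\log k))$ measurements, a vector $\tilde x$ such that
$$\Pr\big[\|x-\tilde x\|_{[k]}>C\sqrt\varepsilon\,\tau\big]\le e^{-G/4}.\tag{3}$$

*The schedule.* If $k>N^{1-\alpha}$, take $K=k$. Otherwise take the least $K$ with $K\ln(eN/K)\ge G$, so that $K\le\min\{k,\lceil G\rceil\}$. In both cases $G\le K\ln(eN/K)$ and $\ln(eN/K)=O(\ln(eN/k))$.

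Put $\theta=\alpha/32$ and $s_0=\max\{1,\lfloor4^{-1/\theta}K\rfloor\}$. While $s_j\ge2$, put
$$\lambda_j=K/s_j,\qquad\rho_j=\lfloor\lambda_j^\theta\rfloor.$$
Then $\rho_j\ge\max\{4,\lambda_j^{\theta/2}\}$ and $s_j\rho_j^{32}\le K$. If $s_{j+1}\ge2$, then $s_{j+1}\le2s_j/\rho_j\le s_j/\sqrt{\rho_j}$, so $\lambda_{j+1}\ge\lambda_j^{1+\theta/4}$. Consequently
$$J=O(\log\log k),\qquad\sum_j(1+\ln\lambda_j)/\rho_j=O(1).$$

Apply Lemma 3.4 with $s=s_0$, then the chain of weak systems, and let $\tilde x$ be the sum of the outputs. Since $\ln(eN/s_j)=\ln(eN/K)+\ln\lambda_j$, the number of measurements is as claimed. Lemma 3.6 with $G_0=G$ gives $\|x-\tilde x\|_\star\le C\tau$, except with probability $e^{-G}+Ce^{-G/2}\le e^{-G/4}$. This proves (3).

*The failure probability.* Put $P=\ln(1/p)$. If $4P\le k\ln(eN/k)$, use $G=\max\{4P,\ln(eN)\}$. This takes $O(m)$ measurements, because $\ln(eN)\le(1+\ln k)\ln(eN/k)$.

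Otherwise use $g=\lceil32P/G\rceil$ independent copies with $G=k\ln(eN/k)$, which again takes $O(m)$ measurements. Let $\tilde x$ be their coordinatewise median, as in [GNPRS, Appendix A]. Except with probability $2^ge^{-Gg/16}\le p$, at least $3g/4$ copies meet the error bound in (3). In each coordinate, at least $g/4$ of these good copies have error at least as large as that of the median. Summing squares over any $k$ coordinates gives $\|x-\tilde x\|_{[k]}\le2C\sqrt\varepsilon\,\tau$.

In both cases, Lemma 2.2 and a constant rescaling of $\varepsilon$ give the required output.

*Time and space.* All partial sums of outputs within a copy are $O(k/\varepsilon)$-sparse. Every stage has $D=\tilde O(k^\alpha(1+K/\sqrt k))$. The total cost, including all updates of the measurements, is therefore $\tilde O(m^{1+\alpha}(1+K/\sqrt k))$. We always have $K\le k$, and $K=O(P+\log N)$ when $k\le N^{1-\alpha}$. $\square$

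**Proof of Theorem 3.2.** Put $G_0=4m$, and take the least $K$ with $K\ln(eN/K)\ge G_0$. Then $K\ln(eN/K)\le G_0+\ln(eN)=O(m)$ and $K\ge k^{1+\alpha}$. If $K$ is bounded in terms of $\alpha$ and $\varepsilon$, so is $k$, and Theorem 3.1 applies.

Otherwise let $s_0=k+1$ and $\rho_j=\rho=\lfloor K^{\alpha/100}\rfloor$. Since $k\le K^{1-\alpha/2}$, we have $s_0\rho^{32}\le K$. The number of stages is $O(1/\alpha)$, so $\Sigma\le\varepsilon$.

Use Lemma 3.5 with its parameters $(k,\varepsilon,G)$ set to $(K,1,G_0/\varepsilon)$. For these parameters $\|\cdot\|_\star=\|\cdot\|_2$, so $\psi_{s_0}(x)\le\tau$. Each stage has $O(m)$ rows, since $\ln(eN/s_j)\le\ln(eN/K)+O(\rho)$, and has $D=\tilde O(m^{1/2+\alpha})$. By Lemma 3.6 with $r_0=x$, the final error is at most $e^{C\varepsilon}\tau$, except with probability $e^{1-2m}\le p$. Rescale $\varepsilon$. $\square$

**Proof of Theorem 3.3.** Let $\eta$ be a small constant multiple of $\varepsilon$. Put $k'=\lceil2k/\eta^2\rceil$, $q=\eta/k$ and $p'=\min\{p/4,N^{-C_2}\}$, where $C_2$ is a large constant. Note that $\ln(1/p')=O(m)$.

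*The construction.* We stack four independent parts, each with $O(m)$ rows.

1. The system of Theorem 3.1 with sparsity $k'$, accuracy $\eta$, failure probability $N^{-C_2}$ and $\alpha=1/2$.
2. Two independent matrices $A_1,A_2$ with $M=O(m)$ rows and independent Gaussian entries of variance $1/M$.
3. $M$ independent copies of the measurement $y=\sum_i\chi_ig_ix_i$. Here the $\chi_i$ are Bernoulli$(q)$ and the $g_i$ are standard Gaussian, all independent.
4. The system of Theorem 2.1 with failure probability $p'$.

*The decoder.* Compute $\hat x$ from part 1, and let $R=\|A_1(x-\hat x)\|_2$. *Accept* and output $\hat x$ if $R=0$, or if the average of $\cos(y\sqrt{2/q}/R)$ over part 3 is at most $e^{-1+5\eta}+\eta$. This takes time $\tilde O(km)$.

Otherwise compute $x'$ from part 4, and output the $2k$ largest entries of $\tilde x=x'+A_2^TA_2(x-x')$.

*The fallback is correct.* For a fixed unit vector $v$, chi-square concentration gives $\Pr\big[\,|\|A_iv\|_2^2-1|>\eta\,\big]\le2e^{-c\eta^2M}$. Use polarization and a union bound over $1/2$-nets of the unit spheres on all supports of size $k$, which have at most $\binom Nk5^k$ points in total. Except with probability $p'$, this gives
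$$\|\tilde x-x\|_{[k]}=\|(A_2^TA_2-I)(x-x')\|_{[k]}\le\eta\|x-x'\|_2.$$
By Lemma 2.2, the fallback answer is wrong with probability at most $2p'$.

*An accepted answer is correct.* Except with probability $p'$, we have $R=(1\pm\eta)\|x-\hat x\|_2$. This settles the case $R=0$. For $R>0$, put $w_i=x_i^2/(qR^2)$. Since part 3 is independent of $R$, the cosine has conditional mean
$$\varphi=\prod_i(1-q+qe^{-w_i}).$$
By Hoeffding's inequality, the average is within $\eta$ of $\varphi$ except with probability $p'$.

Bound the factors of the $k$ largest coordinates below by $1-q$, and the others by $e^{-qw_i}$ using Jensen's inequality. Acceptance then implies
$$(1-\eta)e^{-\tau^2/R^2}\le\varphi\le e^{-1+5\eta}+2\eta.$$
Hence $\tau^2\ge(1-C\eta)R^2$, so $\|x-\hat x\|_2\le(1+\varepsilon)\tau$. The total failure probability is at most $4p'\le p$.

*Rejection is rare.* Suppose that part 1 succeeds and the two estimates above hold. Then $R\le(1+\eta)^2\|x_{-k'}\|_2$. Also $\varphi\le e^{-L}$, where $L=q\sum_i(1-e^{-w_i})$.

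If at least $k'$ of the $w_i$ are at least $\eta$, then $L\ge qk'\eta/2\ge1$. Otherwise $1-e^{-w_i}\ge(1-\eta)w_i$ outside the $k'$ largest coordinates, so
$$L\ge(1-\eta)\|x_{-k'}\|_2^2/R^2\ge1-5\eta.$$
In both cases we accept. Thus the polynomial time fallback runs with probability at most $3N^{-C_2}$, and adds $O(1)$ to the expected time. $\square$

### 3.2 Consequences for the Bounded Adversary Model

Suppose that $x$ is chosen by an adversary who retains only $b$ bits of information about $\Phi$, as in [GNPRS]. Once its coins are fixed, it can produce at most $2^b$ signals. A union bound and Theorem 3.1 with failure probability $2^{-b}p$ show that
$$O\big(\varepsilon^{-1}(k\log(eN/k)+(b+\log(1/p))\log\log k)\big)$$
measurements suffice against it, with the decoding time of that theorem.

### 3.3 Basic Building Blocks

We use an absolute constant $0<\delta<1/4$ and a constant $0<\kappa<1$ depending on $\alpha$. Both are fixed in Appendix A.

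**Definition 3.7.** A *$(D,W)$-sketch* is a random matrix $\Phi$ with $D$ *layers*, each consisting of $W$ *cells* of two rows. In layer $d$, column $i$ has one nonzero entry, a sign, placed in one of the two rows of cell $\pi_d(i)$. We require the following.

1. The columns are $6DW$-wise independent.
2. Within a column, the signs are uniform, independent, and independent of the positions.
3. For every $i$ and every $\phi:[D]\times[W]\to[0,\kappa]$,
$$\mathbb E\exp\Big(\sum_d\phi(d,\pi_d(i))\Big)\le\exp\Big(\frac5W\sum_{d,j}\phi(d,j)\Big).\tag{4}$$

Given $r\in\mathbb R^N$, the *noise of $i$ in layer $d$* is the larger of the two magnitudes of $\Phi r_{[N]\setminus\{i\}}$ in cell $\pi_d(i)$ of that layer. Let $\nu_i$ be the $(\lfloor\delta D\rfloor+1)$st largest of these $D$ numbers. Thus more than $\delta D$ layers have noise at least $\nu_i$, and at most $\delta D$ have noise above $\nu_i$.

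**Lemma 3.8.** *There is a constant $C_0$ with the following property. For every power of two $W\ge C_0$ and every $D_0\ge\max\{1,C_0\ln(eN/W)\}$, there is a $(D,W)$-sketch with $D_0\le D\le2D_0$ and a decoder that, for every realization of $\Phi$ and every $r$, computes from $\Phi r$ a sparse representation of a vector $\tilde r$ with*
$$|\tilde r_i-r_i|\le2\nu_i\qquad\text{for all }i\in[N].$$
*The decoding time and space are $\tilde O(DW^{1+\alpha}+D^2W)$. Any $v$ columns can be generated in time $\tilde O(D(v+DW))$.*

The proof is in Appendix A. The rest of this section gives tools for bounding the $\nu_i$.

For $i\in Y\subseteq[N]$, call a layer *private* for $i$ (with respect to $Y$) if no other member of $Y$ uses the cell of $i$ in that layer.

**Lemma 3.9.** *Fix $T\subseteq Y$ with $|Y|\le\delta W/40$. Let $Z$ count the pairs $(d,i)\in[D]\times T$ such that $d$ is not private for $i$. Then*
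$$\Pr[Z\ge\delta D|T|/2]\le e^{-\kappa\delta D|T|/8}.$$

*Proof.* The columns in $Y$ are independent. Reveal those in $Y\setminus T$, and then those in $T$ one at a time. Let $Z'$ count the entries of columns in $T$ that land in an already occupied cell. Then $Z\le2Z'$.

Apply (4) at each step, with $\phi$ equal to $\kappa$ on occupied cells and $0$ elsewhere. This gives $\mathbb E\,e^{\kappa Z'}\le e^{5\kappa D|Y||T|/W}\le e^{\kappa\delta D|T|/8}$. Markov's inequality completes the proof. $\square$

For nonempty $T\subseteq[N]$ and $u\ge1$, let $\Xi_{T,u}$ consist of the vectors $\xi$ supported on the cells used by $T$ that satisfy
$$\|\xi\|_2\le D^{-1/2},\qquad\|\xi\|_\infty\le1/(D\sqrt u).$$
Define the seminorm $\mathcal N_{T,u}(z)=\max_{\xi\in\Xi_{T,u}}\langle\xi,\Phi z\rangle$.

**Lemma 3.10.** *Let $T\subseteq Y$. For $i\in T$, let $c_i$ count the private layers of $i$ with noise at least $\nu_i$. If $\eta\in\mathbb R_{\ge0}^T$ has $\|\eta\|_2\le1$ and $\|\eta\|_\infty\le u^{-1/2}$, then*
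$$\sum_{i\in T}\frac{c_i}D\,\eta_i\nu_i\le\mathcal N_{T,u}(r_{\bar Y}).$$

*Proof.* In a private layer, the noise of $i$ is the magnitude of an entry of $\Phi r_{\bar Y}$. For each of the $c_i$ layers, put $\pm\eta_i/D$ on that entry's row, with the matching sign. These rows are all distinct, and the resulting vector belongs to $\Xi_{T,u}$. $\square$

**Lemma 3.11.** *Fix $T$, $u$, a vector $z$ vanishing on $T$, and $H$ with $D|T|\le H\le2DW$. With probability at least $1-e^{-H}$,*
$$\mathcal N_{T,u}(z)\le C\Big(\sqrt{\frac H{DW}}\,\|z\|_2+\frac{H\|z\|_\infty}{D\sqrt u}\Big).$$

*Proof.* Assume $z\ne0$. Condition on the columns in $T$, which determine $\Xi_{T,u}$, and fix $\xi\in\Xi_{T,u}$. Put $X=\langle\xi,\Phi z\rangle$, $j=\lceil H\rceil$ and
$$\theta^{-1}=\frac{\|z\|_2}{\sqrt{HDW}}+\frac{\|z\|_\infty}{D\sqrt{\kappa u}}.$$
Since $|T|+2j\le6DW$, we may compute $\mathbb E X^{2j}$ as if all columns were independent.

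For column $i$, average over its signs using $\cosh y\le e^{y^2/2}$. Then apply (4), with $\phi$ on each cell equal to $\theta^2z_i^2/2$ times the larger squared entry of $\xi$ in that cell. Our choice of $\theta$ ensures $\phi\le\kappa$. Under full independence we obtain
$$\mathbb E\,e^{\pm\theta X}\le\exp\Big(\frac{5\theta^2\|z\|_2^2}{2DW}\Big)\le e^{2.5H}.$$
Hence $\mathbb E(\theta X)^{2j}\le(2j)!\,e^{2.5j}$, and Markov's inequality gives $\Pr[|X|>2e^4j/\theta]\le e^{-5.5H}$.

The set $\Xi_{T,u}$ is the unit ball of a normed space of dimension at most $2D|T|$. It has a $1/2$-net in that norm of size at most $5^{2D|T|}\le e^{3.3H}$. The maximum of $|X|$ over the ball is at most twice its maximum over the net, so a union bound finishes the proof. $\square$

### 3.4 Proof of Lemma 3.4

Let $n=\lceil k/\varepsilon\rceil$. Use Lemma 3.8 with $W=\Theta(n)$ and $D=\Theta(\ln(eN/K))$, both with large constants. Let $\tilde x$ be its output, let $S$ index the $3n$ largest entries of $\tilde x$, and return $\hat x=\tilde x_S$.

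Let $Y_0$ index the $2n$ largest entries of $x$. Outside $Y_0$, the vector $x$ has norm at most $\tau$ and entries at most $a\tau$ in magnitude.

Fix $T$ of size $s$, and put $Y=Y_0\cup T$. Apply Lemma 3.9, and apply Lemma 3.11 with $u=s$ and $H=Ds$. Except with probability $2e^{-cDs}$,
$$\sum_{i\in T}c_i\ge\delta Ds/2,\qquad\mathcal N_{T,s}(x_{\bar Y})\le C\sqrt s\,a\tau.$$
Lemma 3.10 with $\eta_i=s^{-1/2}$ then gives $\min_{i\in T}\nu_i\le Ca\tau$.

There are at most $(eN/K)^K$ choices of $T$, and $s\ge c_0K$. So, except with probability $(eN/K)^{-K}$, this holds for every $T$. In that event there is a set $B$ of at most $s-1$ indices outside which $|\tilde x_i-x_i|\le Ca\tau$.

The set $S$ contains an index outside $Y_0\cup B$, so $\min_{i\in S}|\tilde x_i|\le Ca\tau$. It follows that $r=x-\hat x$ satisfies $|r_i|\le Ca\tau$ for every $i\notin B$, whether or not $i\in S$. Since $r=x$ off $S$, we also have
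$$\|r_{\bar B}\|_2^2\le\tau^2+(3n+k)C^2a^2\tau^2=O(\tau^2).$$
These two bounds give $\|r_{\bar B}\|_\star\le C\tau$. $\square$

### 3.5 Proof of Lemma 3.5

**The construction.** Let $C_1$ be a large constant, and put
$$\ell=\ln(eN/s),\qquad t=s\rho^2,\qquad n=s\rho^{12},\qquad Q=\Big\lceil C_1\rho^{13}+\frac{\rho^2K}{\sqrt{ks}}\Big\rceil.$$
From $s\rho^{32}\le K\le k$ we get
$$Q\le C\rho^2\sqrt{K/s},\qquad Qn\le CK/\rho^2.\tag{5}$$

Take the sketch of Lemma 3.8 with $D_0=Q\ell$, and with $W$ the least power of two that is at least $C_1n+(k\ell/\rho^2+G)/(\varepsilon D_0)$. Write $M=2DW$ for its number of rows. By (5) and Lemma 3.8, $M$, $D$ and the running times obey the stated bounds. Moreover,
$$M\ge G/\varepsilon,\qquad\ell/M\le a^2\rho^2.\tag{6}$$

Call a member of $Y$ *crowded* if more than $\delta D/2$ layers are not private for it. Put $\omega=\sqrt{\ell/M}+1/(Q\sqrt u)$, and consider two properties of the matrix.

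- **(G1)** Every $Y$ with $|Y|\le2n$ has fewer than $u$ crowded members.
- **(G2)** For every $T$ with $|T|\le2t$, and every $Qt$-sparse $\sigma\in\{0,\pm1\}^N$ vanishing on $T$, we have $\mathcal N_{T,u}(\sigma)\le C\omega Qt$.

For (G1), there are at most $e^{4n\ell}$ choices of $Y$ together with a subset of size $u$. Since $Du\ge C_1n\ell$, Lemma 3.9 shows that (G1) fails with probability at most $1/4$.

For (G2), there are at most $e^{2t\ell+2Qt\ell}\le e^{4Dt}$ choices of $(T,\sigma)$. Lemma 3.11 with $H=6Dt$, together with $D\le2Q\ell$, shows that (G2) fails with probability at most $1/4$.

Our random matrix is the sketch *conditioned on* (G1) and (G2). Conditioning at most doubles the probability of any event.

The $Qt$-sparse sign vectors have convex hull $\{w:\|w\|_\infty\le1,\ \|w\|_1\le Qt\}$. Therefore (G2) implies
$$\mathcal N_{T,u}(w)\le C\omega\,(\|w\|_1+Qt\|w\|_\infty)\qquad\text{for all $w$ vanishing on }T.\tag{7}$$

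**The decoder.** Compute $\tilde r$ by Lemma 3.8. Let $S$ index its $t$ largest entries, and return $\hat r=\tilde r_S$.

**Bounding the noise.** Let $I$ index the $2(s-1)$ largest entries of $r$, and let $z=r_{\bar I}$. All bounds below are homogeneous in $z$, so we write them for $\|z\|_\star=\psi_s(r)=1$. Put $\mu=\min\{\sqrt\varepsilon,Ka/\sqrt t\}$. Since $t\le K\le k$, the definition of $\|\cdot\|_\star$ gives
$$\mu\ge a\sqrt K,\qquad z_j^*\le\min\{\sqrt{\varepsilon/j},\,Ka/j\}\le\mu\sqrt{2/j}\quad\text{for }t/2\le j\le K.\tag{8}$$

Put $H=4Dt+h$ and $v=\lceil H/\ell\rceil$. Then $H\le2DW$ because $h\le G$. Also $v\le CK$, by (5) and $h\le K\ell$. Split $z=z'+z''$, where $z'$ holds the $v$ largest entries. Then
$$\|z'\|_1\le\min\{CKa,\sqrt v\},\qquad\|z''\|_\infty\le\|z'\|_1/v.$$

Let $Y_0$ index the $n$ largest entries of $z$. For each $T$ with $|T|\le2t$, put $Y=Y_0\cup T$ and apply Lemma 3.11 to $z''_{\bar Y}$. After conditioning, the probability that any of these applications fails is at most $2e^{2t\ell-H}\le e^{-\rho-h}$. Assume from now on that none fails.

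Apply (7) to $z'_{\bar Y}$, whose entries are at most $z_n^*$ in magnitude, and add the two bounds. Using $H\le v\ell\le2H$, we obtain for all $T$ simultaneously
$$\mathcal N_{T,u}(z_{\bar Y})\le C\Big(\sqrt{\frac hM}+\sqrt{\frac{Dt}M}+\frac{Ka}{Q\sqrt u}+\omega Qt\,z_n^*\Big).$$
Each of the last three terms is $O(\mu/\rho)$:

- By (5), (6) and (8), $\sqrt{Dt/M}\le Ca\rho\sqrt{Qt}\le Ca\sqrt K/\rho\le C\mu/\rho$.
- The definition of $Q$ gives $Q\sqrt u\ge Q\sqrt{s/\rho}\ge\rho\max\{\sqrt t,K/\sqrt k\}=\rho Ka/\mu$.
- By (5), (6) and $a\sqrt K\le1$, we have $\omega Q\le C\rho^3/\sqrt s$. By (8), $\omega Qt\,z_n^*\le C\rho^5\sqrt s\,\mu/\sqrt n=C\mu/\rho$.

Writing $E=\sqrt{h/M}+\mu/\rho$, we have shown that
$$\mathcal N_{T,u}(z_{\bar Y})\le CE.\tag{9}$$

**Discarding the outliers.** Now take $T=S\cup I$. Then $|T|\le2t$, $|Y|\le2n$ and $r_{\bar Y}=z_{\bar Y}$. Let $B$ consist of the crowded members of $T$, together with the $u-1$ uncrowded members having the largest $\nu_i$. By (G1), $|B|\le2(u-1)$.

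Every uncrowded $i$ has $c_i\ge\delta D/2$. By Lemma 3.10 and (9), there is $X\le CE$ such that $\sum_i\eta_i\nu_i\le X$ for every admissible $\eta$ supported on the uncrowded members.

Put weight $u^{-1/2}$ on the $u$ noisiest uncrowded members. This shows that $\nu_i\le X/\sqrt u$ on $T\setminus B$. If $V=\|\nu_{T\setminus B}\|_2$ exceeded $X$, then $\eta=\nu_{T\setminus B}/V$ would be admissible and would give $V\le X$. Hence $V\le X$, and $e=\tilde r-r$ satisfies
$$\|e_{T\setminus B}\|_2\le CE.$$

**The new residual.** Let $f=(r-\hat r)_{T\setminus B}$. For $i\in S\setminus B$ we have $|f_i|=|e_i|$. For the at most $2s$ other indices of $T\setminus B$, we have $|f_i|\le|e_i|+\min_{j\in S}|\tilde r_j|$.

The set $S\setminus(I\cup B)$ has at least $t-4s\ge3t/4$ members. At least $t/4\ge s$ of them satisfy $|r_j|\le z^*_{\lceil t/2\rceil}$, and one of those has $|e_j|\le CE/\sqrt s$. By (8),
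$$\min_{j\in S}|\tilde r_j|\le2\mu/\sqrt t+CE/\sqrt s\le CE/\sqrt s.$$
Therefore $\|f\|_2\le CE$. Using (6) and $h\le K\ell$, we conclude that
$$\|f\|_2^2\le C\varepsilon\,(h/G+\rho^{-2}),\qquad\|f\|_1\le\sqrt{2t}\,\|f\|_2\le C\big(a\rho\sqrt{tK}+Ka/\rho\big)\le CKa/\rho.$$

Finally, $(r-\hat r)_{\bar B}=z_{\bar T}+f$, and the two summands have disjoint supports. Compared with $z$, the quantities $\|\cdot\|_2^2$ and $\|\cdot\|_{[k]}^2$ grow by at most $\|f\|_2^2$, and the sum of the $K$ largest magnitudes grows by at most $\|f\|_1$. Thus $\|(r-\hat r)_{\bar B}\|_\star\le1+C/\rho+Ch/G$, which proves (2). $\square$

## A Proof of Lemma 3.8

Put $\zeta=10^{-7}\gamma$, $\beta=\zeta/4$ and $\delta=\gamma\beta/64$. Let $\Delta,R_0$ be the expander constants for $\lambda=\beta$, and put $\kappa=\alpha\gamma/(32\Delta)$.

### A.1 A small table of hash values

**Lemma A.1.** *If $U\ge\kappa^{-1}We^{\kappa b}\ln(4bW)$, there is a map $g:[U]\to[W]^b$ such that, for all $\phi:[b]\times[W]\to[0,\kappa]$,*
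$$\frac1U\sum_{y\in[U]}\exp\Big(\sum_d\phi(d,g_d(y))\Big)\le\exp\Big(\frac5W\sum_{d,j}\phi(d,j)\Big).$$

*Proof.* The logarithm of the left side is convex in $\phi$, and that of the right side is linear. It therefore suffices to treat $\phi=\kappa\mathbf 1_J$ for nonempty $J\subseteq[b]\times[W]$.

Choose $g$ uniformly at random. Put $\mu=\kappa|J|/W$ and $X_y=\exp(\sum_d\phi(d,g_d(y)))-1$. The $X_y$ are independent, lie in $[0,e^{\kappa b}]$, and have mean at most $e^{2\mu}-1$. Since $e^w\le1+2w$ on $[0,1]$, Markov's inequality applied to $\exp(e^{-\kappa b}\sum_yX_y)$ gives
$$\Pr\Big[\frac1U\sum_yX_y\ge2(e^{2\mu}-1)+\mu\Big]\le\exp(-U\mu e^{-\kappa b})\le(4bW)^{-|J|}.$$
These probabilities sum to at most $1/3$ over all $J$. So for some $g$, the left side of the lemma is at most $2e^{2\mu}-1+\mu\le e^{5\mu}$ for every $J$. $\square$

### A.2 The sketch and its decoder

We specify the distribution of the positions in each column, using $O(D\log N)$ random bits per column. The signs use further independent bits. We obtain all these bits by evaluating, at the column index, $O(D)$ independent random polynomials of degree less than $6DW$ over $\mathbb F_{2^{\lceil\log_2N\rceil}}$. This gives $6DW$-wise independence in space $\tilde O(D^2W)$. Fast multipoint evaluation generates any $v$ columns in time $\tilde O(D(v+DW))$.

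It suffices to find, in time $\tilde O(DW^{1+\alpha})$, a list of $\tilde O(W^{1+\alpha})$ candidates that contains every $i$ with $|r_i|>2\nu_i$. We estimate each candidate by the usual Count-Sketch median of its $D$ sign-corrected measurements. This has error at most $\nu_i$, because $\delta<1/2$. All other estimates are set to zero.

If $N\le W^{1+\alpha}$, take $D=\lceil D_0\rceil$, choose the cells of a column independently and uniformly, and always use the first row of a cell. Then (4) follows from $e^w\le1+2w$, and all of $[N]$ serves as the list. From now on assume $N>W^{1+\alpha}$, so that $\ln(eN/W)\ge(\alpha/2)\ln N$.

**The construction.** Put $b=\lceil(8\Delta/\gamma)\log_2W\rceil$, and let $U\le W^2$ be the least power of two that is at least $W^{1+\alpha}$. Since $e^{\kappa b}\le eW^{\alpha/2}$, Lemma A.1 applies when $C_0$ is large. Fix its table $g$.

Put $b'=\lfloor\gamma b/2\rfloor$, and take the least $R\ge R_0$ with $\gamma Rb'\ge\lceil\log_2N\rceil$. Fix a $\Delta$-regular expander $F$ on $[R]$. Encode each $i\in[N]$ with the binary code of length $Rb'$, and cut the codeword into $R$ *pieces* of $b'$ bits.

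A *block* consists of $R$ *chunks* of $b$ layers each. We have $Rb=O(\log N)$, so $Rb\le D_0$ when $C_0$ is large. Use $\lceil D_0/(Rb)\rceil$ independent blocks.

In each block, column $i$ draws independent uniform *names* $y_v(i)\in[U]$ for $v\in[R]$. In chunk $v$ it uses the cells $g(y_v(i))$. Its *message* for that chunk consists of its $v$th piece and its names at the $\Delta$ neighbors of $v$, at most $3\gamma b/4$ bits in all. Encode the message with the binary code of length $b$. The resulting bits choose the row used within each of the $b$ cells.

The names are independent, so Lemma A.1 implies (4).

**The identification algorithm.** In each block do the following.

1. For each $(v,y)\in[R]\times[U]$, inspect the cells $g(y)$ of chunk $v$. Read one bit from each cell, according to which row has the larger magnitude. Decode these bits to a message, arbitrarily if decoding fails.
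2. Form a graph on $[R]\times[U]$. Join $(v,y)$ to $(v',y')$ if $vv'$ is an edge of $F$ and each of the two messages gives the other's name. All degrees are at most $\Delta$.
3. Around each vertex, take the subgraph induced by the ball of radius $L=\lceil\log_2(8R)\rceil$, and apply Theorem 2.3 to it.
4. From each returned set, delete the vertices of degree less than $\Delta/2$ in that subgraph. For each chunk, take the piece carried by any remaining vertex of that chunk, or an arbitrary piece if there is none. Decode the resulting word, and add the index obtained to the block's list.

The candidates are the indices listed by at least half of the blocks.

Each ball has at most $\Delta^{L+1}=\operatorname{polylog}N$ vertices. So each block takes time $\tilde O(U)$ and lists $\tilde O(U)$ indices. This gives the required running time and number of candidates.

**Correctness.** Suppose $|r_i|>2\nu_i$. In any layer where the noise of $i$ is at most $\nu_i$, its bit is read correctly. Hence, in at least half of the blocks, at most a $2\delta$ fraction of its bits is wrong. Fix such a block. We show that it lists $i$.

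Call a chunk *good* if the message of $i$ is decoded correctly there. At most $(2\delta/\gamma)R=\beta R/32$ chunks are not good. The vertices $(v,y_v(i))$ of the good chunks induce a copy of the corresponding induced subgraph of $F$.

*Most of these vertices lie in one ball.* Let $A$ be the adjacency matrix of this induced subgraph, divided by $\Delta$. Its top eigenvalue satisfies $\lambda_1\ge1-\beta/16$, by the average degree bound. By interlacing, its other eigenvalues have magnitude at most $\beta$.

Let $f$ be its nonnegative unit top eigenvector, extended by zeros to $[R]$, and let $\theta=\langle f,R^{-1/2}\mathbf 1\rangle$. Expansion of $F$ gives $\lambda_1\le\theta^2+\beta(1-\theta^2)$, so
$$\|f-R^{-1/2}\mathbf 1\|_2^2\le2(1-\theta^2)\le\beta/4.$$
Thus all but $\beta R$ chunks have $f_v\ge1/(2\sqrt R)$. For any two such chunks,
$$(A^L)_{vv'}\ge\lambda_1^L/(4R)-\beta^L>0.$$
So some ball contains a set $X$ of at least $(1-\beta)R$ good vertices of $i$.

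*The set $X$ is a spectral cluster of that ball.* The edges inside $X$ account for all but $\beta\Delta R$ of the maximum possible volume $\Delta|X|$. Hence at most $\beta\Delta R$ edges leave $X$, and $\operatorname{vol}(X)\ge(1-2\beta)\Delta R$.

For a partition $X=X_1\cup X_2$, the expander mixing lemma and the degree bound give
$$|E(X_1,X_2)|\ge\frac{\Delta|X_1||X_2|}R-\beta\Delta R,\qquad\frac{\operatorname{vol}(X_1)\operatorname{vol}(X_2)}{\operatorname{vol}(X)}\le\frac{\Delta|X_1||X_2|}R+\beta\Delta R.$$
Since $2\beta\Delta R\le\zeta\operatorname{vol}(X)$, the set $X$ is a $\zeta$-spectral cluster.

*The index is recovered.* Let $V$ be the set that Theorem 2.3 matches to $X$. Step 4 selects the correct piece of $i$ in every chunk, except possibly for:

- at most $\beta R$ chunks with no vertex in $X$;
- at most $2\beta R$ chunks whose vertex in $X$ has degree less than $\Delta/2$;
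- at most $2\cdot2250003\,\zeta R$ chunks containing a vertex of $X\triangle V$ of degree at least $\Delta/2$.

There are fewer than $\gamma R$ such chunks in total, so the word decodes to $i$. Thus at least half of the blocks list $i$, and $i$ is a candidate. $\square$
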